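\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Leb}{\operatorname{Leb}}

\title[A random Denjoy--Wolff theorem]{A Denjoy--Wolff theorem for random Blaschke products and holomorphic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pullback compositions of a stationary ergodic sequence of holomorphic self-maps of the unit disc converge almost surely to a random point of the closed disc, provided a first moment is finite and the maps are not almost surely automorphisms. No expansion and no rate of escape is assumed. For random inner functions, and in particular for random Blaschke products, the harmonic measure of this point attracts every absolutely continuous measure and governs the forward time averages of Lebesgue almost every orbit. This includes the critical regime between synchronization and chaos. We apply the result to a Blaschke product perturbed by random rotations.
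\end{abstract}

\maketitle

\section{Introduction}

A random dynamical system may pass, as a parameter changes, from a regime in which typical trajectories merge to one in which they spread over the phase space. On each side of the transition there is an exponential rate, of contraction or of expansion, and the usual techniques rest on it. At the transition the rate vanishes, and it is no longer clear that the system has an attractor.

For a single holomorphic self-map of the unit disc $D$, no rate is needed. By the Denjoy--Wolff theorem, the iterates of any such map which is not an automorphism converge to a point of $\overline D$, even in the parabolic case. The known random versions leave out the analogue of this case. Gou\"ezel and Karlsson \cite{GK} prove that random compositions converge to a point of the unit circle $\TT$ if they escape at a positive linear speed in the hyperbolic metric. Gonz\'alez-Tokman and Oldfield \cite[Theorem 1.1]{GO} study a class of cocycles of finite Blaschke products, which they call admissible. They prove that pullback orbits converge in $D$ if the cocycle is eventually expanding on average, and have an accumulation point on $\TT$ otherwise. In the second case they obtain convergence, and a physical measure, under the further assumption that the circle is approached exponentially fast.

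We remove this assumption, together with admissibility, and we allow arbitrary holomorphic maps. Let $\cT=(T_\omega)_{\omega\in\Omega}$ be a measurable family of holomorphic self-maps of $D$, driven by an ergodic automorphism $\sigma$ of a probability space $(\Omega,\PP)$, and write $T_\omega^{(n)}=T_{\sigma^{n-1}\omega}\circ\cdots\circ T_\omega$. We call $\cT$ \emph{integrable} if $\int_\Omega\log(1-|T_\omega(0)|)\,d\PP>-\infty$, \emph{non-isometric} if $\PP(T_\omega\notin\operatorname{Aut}(D))>0$, and \emph{inner} if every $T_\omega$ is an inner function. Admissible Blaschke product cocycles have all three properties (Appendix \ref{app:admissible}). Put
\begin{equation}\label{eq:Lambda}
\Lambda:=\lim_{n\to\infty}\frac1n\int_\Omega\log\inf_{\xi\in\TT}|(T_\omega^{(n)})'(\xi)|\,d\PP(\omega)\in(-\infty,\infty].
\end{equation}
Values and derivatives on $\TT$ are understood in the angular sense (Section \ref{sec:prelim}). For Blaschke products, $\Lambda>0$ is the condition of eventual expansion on average of \cite{GO}. Let $H_z$ be the harmonic measure of $z\in D$, and let $H_z=\delta_z$ for $z\in\TT$. We can now state the main result.

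\begin{theorem}\label{thm:main}
Let $(\cT,\sigma,\PP)$ be an integrable, non-isometric cocycle of holomorphic self-maps of $D$. There is a measurable $x:\Omega\to\overline D$ such that, for $\PP$-a.e.\ $\omega$, $T_\omega(x_\omega)=x_{\sigma\omega}$ and
\[
\lim_{n\to\infty}T^{(n)}_{\sigma^{-n}\omega}(z)=x_\omega\qquad\text{locally uniformly in }z\in D.
\]
If $\cT$ is inner, then $\mu=\{H_{x_\omega}\}_{\omega\in\Omega}$ is the unique random physical measure on $\TT$, and it has full basin, in the sense of Definition \ref{def:physical}. The sign of $\Lambda$ separates three cases, in which the following hold almost surely.
\begin{enumerate}
\item If $\Lambda>0$, then $x_\omega\in D$. If $\cT$ is inner, $\mu$ is its only absolutely continuous random invariant measure.
\item If $\Lambda=0$, then $x_\omega\in\TT$. If $\cT$ is inner, then $T^{(n)}_{\sigma^{-n}\omega}\to x_\omega$ in $L^2(\Leb)$ and, for $\Leb$-a.e.\ $z\in\TT$,
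\begin{equation}\label{eq:sync}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}|T_\omega^{(j)}(z)-x_{\sigma^j\omega}|^2=0.
\end{equation}
\item If $\Lambda<0$, then $x_\omega\in\TT$. If $\cT$ is inner, then $T^{(n)}_{\sigma^{-n}\omega}(z)\to x_\omega$ and $T_\omega^{(n)}(z)-x_{\sigma^n\omega}\to0$ for $\Leb$-a.e.\ $z\in\TT$.
\end{enumerate}
In cases (2) and (3), an inner cocycle has no absolutely continuous random invariant measure, and every cocycle satisfies
\begin{equation}\label{eq:exponent}
\int_\Omega\log|T_\omega'(x_\omega)|\,d\PP(\omega)=\Lambda=\lim_{n\to\infty}\frac1n\log\bigl(1-|T^{(n)}_{\sigma^{-n}\omega}(0)|\bigr).
\end{equation}
\end{theorem}

Neither hypothesis can be dropped, and the averaging in \eqref{eq:sync} is necessary (Section \ref{sec:sharp}). By \eqref{eq:exponent}, the boundary convergence results of \cite{GK} and \cite[Theorem 1.1]{GO} apply exactly when $\Lambda<0$. The main new case is therefore (2), where \cite[Theorem 1.1]{GO} provides only an accumulation point on $\TT$. Case (1) extends the interior convergence of \cite{GO} beyond admissible Blaschke products.

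Our definition of a physical measure requires two standard properties at once: convergence of pushforwards of absolutely continuous measures, and convergence of forward time averages. A third property, convergence of averages along pullback orbits of a fixed point of $\TT$, is taken as the definition in \cite{GO}. We show in Proposition \ref{prop:averages} that $\mu$ is always the only possible limit of those averages. We also show that they converge to $\mu$ almost everywhere if $\Lambda<0$, or if $\Lambda=0$ and the mean hyperbolic displacement after $n$ steps is $O(n/\log^3n)$. We do not know whether this last condition is needed. For $\Lambda>0$, we neither use nor reprove the statement of \cite{GO} about these averages.

As an illustration, we compose a fixed Blaschke product with independent uniform rotations (Theorem \ref{thm:example}). The transition occurs at an explicit parameter. At that parameter, pullback orbits converge to a uniformly distributed point of the circle, although the maps have no common fixed point.

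Boundary convergence of random products goes back to Furstenberg \cite{Fur}. Karlsson and Ledrappier \cite{KL} show that ergodic products of isometries are directed by a horofunction, and \cite{GK} extends this to maps which do not expand distances. Karlsson \cite{Kar} deduces a random Denjoy--Wolff theorem for visibility domains, again excluding zero drift. With zero drift, convergence is known in special situations. Brofferio \cite{Bro} treats centered random walks on the affine group, and \cite[Section 3]{GO} treats two quadratic Blaschke products with a common boundary fixed point, using their monotonicity on $[0,1]$. For backward compositions of deterministic sequences of maps, see \cite{AS,CS}.

The boundary dynamics of one inner function is described by Aaronson \cite{Aar} and by Doering and Ma\~n\'e \cite{DM}, who show that a Denjoy--Wolff point on the circle carries the physical measure. Mixing of forward compositions of inner functions fixing the origin is studied in \cite{Pom,FN,EFRS}. Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS} show that almost all boundary orbits follow an interior orbit which approaches the circle at a summable rate. Absolutely continuous invariant measures for expanding random Blaschke products are constructed in \cite{GQ,GO2}. For circle endomorphisms with independent additive noise, Goverse, Homburg and Lamb \cite{GHL} describe the two-point motion for each sign of the Lyapunov exponent, including zero.

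Our proof joins the points of a pullback orbit by a curve. Each step of the cocycle adds to this curve a segment of finite expected length, so by stationarity the maps can remove only a finite expected length from it. We apply this principle three times. Hyperbolic length shows that the curve converges in $D$ or tends to $\TT$. The perimeter of its convex hull shows that it cannot accumulate on the whole circle, and that the maps extend holomorphically across any arc on which it accumulates. Hyperbolic length in the double of $D$ across this arc then excludes the arc as well.

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main} and some complements. Section \ref{sec:example} treats the example. The appendices contain three estimates for a single map.

\section{Asymptotic behavior for integrable holomorphic cocycles}\label{sec:main}

\subsection{Notation and preliminaries}\label{sec:prelim}

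We first fix the setting and recall the classical facts that we need.

\begin{definition}[Holomorphic cocycle]
Let $\sigma$ be an ergodic automorphism of a probability space $(\Omega,\mathcal F,\PP)$. A holomorphic cocycle is a family $\cT=(T_\omega)_{\omega\in\Omega}$ of holomorphic maps $D\to D$ such that $\omega\mapsto T_\omega(z)$ is measurable for each $z\in D$.
\end{definition}

Unless stated otherwise, $\cT$ is integrable and non-isometric. We discard $\sigma$-invariant null sets without comment. We abbreviate $F_{n,\omega}:=T^{(n)}_{\sigma^{-n}\omega}$, so that $F_{0,\omega}$ is the identity and
\begin{equation}\label{eq:cocycle}
F_{n+1,\sigma\omega}=T_\omega\circ F_{n,\omega},\qquad F_{n+1,\omega}=F_{n,\omega}\circ T_{\sigma^{-n-1}\omega}.
\end{equation}
We write $\Leb$ for normalized Lebesgue measure on $\TT$. For $w\in D$, put
\[
\phi_w(z)=\frac{z+w}{1+\bar wz},\qquad P_w(\xi)=\frac{1-|w|^2}{|\xi-w|^2},\qquad H_w=P_w\Leb.
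\]
The map $w\mapsto H_w$ is weakly continuous on $\overline D$.

Let $d_D$ be the hyperbolic distance, with $d_D(0,z)=\log\frac{1+|z|}{1-|z|}$. By the Schwarz--Pick lemma, a holomorphic map between simply connected hyperbolic domains is either a bijective isometry or strictly decreases the hyperbolic metric at every point. In particular, every holomorphic $T:D\to D$ satisfies
\begin{equation}\label{eq:triangle}
d_D(0,T(z))\le d_D(0,z)+d_D(0,T(0)).
\end{equation}
Put
\[
a_n:=\int_\Omega d_D(0,T_\omega^{(n)}(0))\,d\PP=\int_\Omega d_D(0,F_{n,\omega}(0))\,d\PP.
\]
Integrability means that $a_1<\infty$. The \emph{drift} $A:=\lim_n a_n/n\ge0$ exists by subadditivity. Kingman's theorem, applied over $\sigma$ and over $\sigma^{-1}$, gives almost surely
\begin{equation}\label{eq:drift}
\lim_{n\to\infty}\frac1n\log(1-|T^{(n)}_\omega(0)|)=\lim_{n\to\infty}\frac1n\log(1-|F_{n,\omega}(0)|)=-A.
\end{equation}

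For holomorphic $T:D\to D$ and $\xi\in\TT$, define
\[
|T'(\xi)|:=\liminf_{z\to\xi}\frac{1-|T(z)|}{1-|z|},\qquad
m(T):=\inf_{\xi\in\TT}|T'(\xi)|=\liminf_{|z|\to1}\frac{1-|T(z)|}{1-|z|}.
\]
Both may be infinite. For a finite Blaschke product, $|T'(\xi)|$ has its usual meaning.

\begin{theorem}[Julia--Wolff--Carath\'eodory, see \cite{Abate}]\label{thm:julia}
Suppose $|T'(\xi)|<\infty$. Then $T$ has a nontangential limit $T(\xi)\in\TT$ at $\xi$, and $T(z_k)\to T(\xi)$ whenever $z_k\to\xi$ and $(1-|T(z_k)|)/(1-|z_k|)$ is bounded. Moreover,
\begin{equation}\label{eq:julia}
|T'(\xi)|\,P_{T(z)}(T(\xi))\ge P_z(\xi)\qquad(z\in D),
\end{equation}
with strict inequality unless $T\in\operatorname{Aut}(D)$. If $S:D\to D$ is holomorphic and $|S'(T(\xi))|<\infty$, then $(S\circ T)(\xi)=S(T(\xi))$ and $|(S\circ T)'(\xi)|=|S'(T(\xi))|\,|T'(\xi)|$.
\end{theorem}

Along a sequence which realizes a finite value of $m(T)$ we have $|T(z)|\to1$. From this and \eqref{eq:triangle},
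\begin{equation}\label{eq:m}
m(S\circ T)\ge m(S)\,m(T),\qquad \log m(T)\ge-d_D(0,T(0)).
\end{equation}
Hence the limit \eqref{eq:Lambda} exists and $\Lambda\ge-A$. By Kingman's theorem, $\frac1n\log m(T_\omega^{(n)})\to\Lambda$ almost surely.

\begin{theorem}[L\"owner's lemma, see \cite{DM}]\label{thm:lowner}
If $T$ is inner, its boundary map satisfies $T_*H_z=H_{T(z)}$ for all $z\in D$. The boundary map of a composition of inner functions is almost everywhere the composition of the boundary maps.
\end{theorem}

\begin{definition}[Random physical measure]\label{def:physical}
Let $\cT$ be inner. A measurable family $\mu=\{\mu_\omega\}$ of probability measures on $\TT$ is a random invariant measure if, almost surely, $T_\omega$ has nontangential limits $\mu_\omega$-a.e.\ and $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. It is physical with full basin if both of the following hold.
\begin{enumerate}[label=(P\arabic*)]
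\item For $\PP$-a.e.\ $\omega$ and every probability measure $\nu\ll\Leb$, $(F_{n,\omega})_*\nu\to\mu_\omega$ weakly.
\item For every bounded measurable $\varphi:\Omega\times\TT\to\mathbb R$ which is continuous in the second variable, and for $(\PP\times\Leb)$-a.e.\ $(\omega,z)$,
\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\varphi(\sigma^j\omega,T_\omega^{(j)}(z))=\int_\Omega\int_\TT\varphi(\omega',\xi)\,d\mu_{\omega'}(\xi)\,d\PP(\omega').
\]
\end{enumerate}
\end{definition}

Either property determines $\mu$. For the point of view of (P1), see \cite{BY}.

\subsection{Pullback limits}\label{sec:pullback}

This section proves the convergence statement of Theorem \ref{thm:main}. Define a continuous, piecewise smooth curve $\gamma_\omega:[0,\infty)\to D$ by
\[
\gamma_\omega(n+t):=F_{n,\omega}\bigl(t\,T_{\sigma^{-n-1}\omega}(0)\bigr),\qquad n\ge0,\quad 0\le t\le1.
\]
It depends measurably on $\omega$, and $\gamma_\omega(n)=F_{n,\omega}(0)$. By \eqref{eq:cocycle},
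\begin{equation}\label{eq:curve}
\gamma_{\sigma\omega}([0,1])=[0,T_\omega(0)],\qquad \gamma_{\sigma\omega}(t+1)=T_\omega(\gamma_\omega(t))\quad(t\ge0).
\end{equation}

In the next lemma, $\ell_n(\omega)$ will be some notion of size of $\gamma_\omega|_{[0,n]}$, and $k_n(\omega)$ is the size lost in one step.

\begin{lemma}\label{lem:loss}
Let $\ell_n:\Omega\to[0,\infty)$, $n\ge0$, be measurable, with $\ell_0=0$. Suppose that
\[
k_n(\omega):=\ell_n(\omega)+d_D(0,T_\omega(0))-\ell_{n+1}(\sigma\omega)\ge0
\]
almost surely, for all $n$. Then $\liminf_n k_n<\infty$ almost surely.
\end{lemma}
\begin{proof}
By induction each $\ell_n$ is integrable. Since $\sigma$ preserves $\PP$,
\[
\sum_{n=0}^{N-1}\int_\Omega k_n\,d\PP=Na_1-\int_\Omega\ell_N\,d\PP\le Na_1.
\]
So $\liminf_n\int k_n\,d\PP\le a_1$, and Fatou's lemma applies.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $U_\omega\supset D$ be simply connected hyperbolic domains in $\hat{\mathbb C}$ whose hyperbolic densities $\rho_\omega(z)$, $z\in D$, are measurable in $\omega$. Suppose that almost every $T_\omega$ extends to a holomorphic map $U_\omega\to U_{\sigma\omega}$. Then, for almost every $\omega$ for which this extension is not a bijection, the following holds: if $\gamma_\omega(t)$ has an accumulation point $p\in U_\omega$ as $t\to\infty$, then $\gamma_\omega(t)\to p$.
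\end{lemma}
\begin{proof}
Let $\ell_n(\omega)$ be the $\rho_\omega$-length of $\gamma_\omega|_{[0,n]}$, and put
\[
\kappa_\omega:=\rho_\omega-(\rho_{\sigma\omega}\circ T_\omega)\,|T_\omega'|\ge0.
\]
Since $D\subset U_{\sigma\omega}$, we have $\ell_1(\sigma\omega)\le d_D(0,T_\omega(0))$. Thus \eqref{eq:curve} gives $k_n(\omega)\ge\int_0^n\kappa_\omega(\gamma_\omega)|\gamma_\omega'|\,dt$. By Lemma \ref{lem:loss}, almost surely
\begin{equation}\label{eq:kappa}
\int_0^\infty\kappa_\omega(\gamma_\omega(t))\,|\gamma_\omega'(t)|\,dt<\infty.
\end{equation}
If the extension is not a bijection, $\kappa_\omega$ is continuous and strictly positive near $p$. If $\gamma_\omega$ accumulated at $p$ without converging to it, then it would cross a fixed small annulus around $p$ infinitely often. This contradicts \eqref{eq:kappa}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Either $\gamma_\omega(t)$ converges in $D$ almost surely, or $|\gamma_\omega(t)|\to1$ almost surely.
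\end{proposition}
\begin{proof}
Call these two measurable events $\Omega_{\rm in}$ and $\Omega_{\rm out}$. By \eqref{eq:curve} and continuity of $T_\omega$ in $D$, both $\Omega_{\rm in}$ and $\Omega\setminus\Omega_{\rm out}$ are mapped into themselves by $\sigma$. So each has probability $0$ or $1$. By Lemma \ref{lem:domain} with $U_\omega=D$, the union $\Omega_{\rm in}\cup\Omega_{\rm out}$ contains almost every $\omega$ with $T_\omega\notin\operatorname{Aut}(D)$. It therefore has positive probability.
\end{proof}

To treat the second alternative we use integral geometry \cite{San}. The space of complete hyperbolic geodesics of $D$ carries an isometry-invariant measure $\lambda$ of infinite total mass. We normalize it so that Crofton's formula reads
\begin{equation}\label{eq:crofton}
\operatorname{length}(c)=\int\#\{t:c(t)\in g\}\,d\lambda(g)
\end{equation}
for the hyperbolic length of a rectifiable curve $c$. For $E\subset D$ compact, $V\subset D$ open and $T:D\to D$ holomorphic, put
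\[
W(E):=\lambda\{g:g\cap E\ne\emptyset\},\qquad N_{T,V}(g):=\sup_{w\in g}\#\bigl(T^{-1}(w)\cap V\bigr).
\]
The next lemma, proved in Appendix \ref{app:estimates}, says that $T$ decreases $W$ by at least an amount which measures its failure to be injective.

\begin{lemma}\label{lem:hull}
Let $T:D\to D$ be holomorphic and nonconstant. Let $E\subset D$ be compact and connected, and let $V$ be the interior of its hyperbolic convex hull. Then
\[
W(T(E))+\int(N_{T,V}(g)-1)^+\,d\lambda(g)\le W(E).
\]
\end{lemma}

When $|\gamma_\omega(t)|\to1$, the set $L_\omega:=\bigcap_n\overline{\gamma_\omega([n,\infty))}$ is a nonempty compact connected subset of $\TT$. So it is a point, a closed arc, or $\TT$. It depends measurably on $\omega$, because $\operatorname{dist}(\xi,L_\omega)=\liminf_{t\to\infty}|\gamma_\omega(t)-\xi|$. Let $I_\omega$ be its interior in $\TT$, and put
\begin{equation}\label{eq:double}
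U_\omega:=D\cup I_\omega\cup(\hat{\mathbb C}\setminus\overline D).
\end{equation}

\begin{proposition}\label{prop:extension}
Suppose that $|\gamma_\omega(t)|\to1$ almost surely. For $\PP$-a.e.\ $\omega$ the following hold.
\begin{enumerate}
\item If $I_\omega\ne\emptyset$, then $T_\omega$ extends to a holomorphic map $U_\omega\to U_{\sigma\omega}$, which sends $I_\omega$ into $I_{\sigma\omega}$ and $\hat{\mathbb C}\setminus\overline D$ into itself.
\item If $I_\omega=\TT$, then $T_\omega\in\operatorname{Aut}(D)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:curve}, $|T_\omega(\gamma_\omega(t))|\to1$ almost surely. In particular $T_\omega$ is nonconstant.

\emph{Step 1: a bound on the number of preimages.} Let $\ell_n(\omega):=W(\gamma_\omega([0,n]))$, which is measurable by Fubini's theorem. Let $V_{n,\omega}$ be the interior of the convex hull of $\gamma_\omega([0,n])$, and let $V_\omega$ be the increasing union of these sets. By \eqref{eq:curve} and \eqref{eq:crofton},
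\[
\ell_{n+1}(\sigma\omega)\le d_D(0,T_\omega(0))+W\bigl(T_\omega(\gamma_\omega([0,n]))\bigr).
\]
So Lemma \ref{lem:hull} gives $k_n(\omega)\ge\int(N_{T_\omega,V_{n,\omega}}-1)^+\,d\lambda$. The functions $N_{T_\omega,V_{n,\omega}}$ increase to $N_{T_\omega,V_\omega}$. By Lemma \ref{lem:loss} and monotone convergence, almost surely
\begin{equation}\label{eq:valence}
\int(N_{T_\omega,V_\omega}(g)-1)^+\,d\lambda(g)<\infty.
\end{equation}
Fix such an $\omega$ with $I_\omega\neq\emptyset$.

\emph{Step 2: the shape of $V_\omega$.} Pass to the Klein model, by a homeomorphism of $\overline D$ which fixes $\TT$ pointwise and turns geodesics into chords. There $V_\omega$ is the interior of the Euclidean convex hull $C$ of the whole curve, since an interior point of $C$ is interior to a triangle with vertices in $C$. A convex set and its closure have the same interior, and $\overline C\supset L_\omega$. So $V_\omega$ contains the interior of the convex hull of $L_\omega$. It follows that each $\xi\in I_\omega$ has a neighborhood whose intersection with $D$ lies in $V_\omega$, and that $V_\omega=D$ if $I_\omega=\TT$.

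\emph{Step 3: boundary values.} Suppose that, for two distinct points $\xi_1,\xi_2\in I_\omega$, the curve $\gamma_\omega$ eventually avoids both radii $[0,\xi_1)$ and $[0,\xi_2)$. Then its tail stays in one of the two sectors between them. So $L_\omega$ lies in a closed arc with endpoint $\xi_1$, contrary to $\xi_1\in I_\omega$. Hence, for all $\xi\in I_\omega$ but at most one, there are $t_k\to\infty$ with $\gamma_\omega(t_k)\in[0,\xi)$. These points tend to $\xi$, and $|T_\omega(\gamma_\omega(t_k))|\to1$. Thus the radial limits of $T_\omega$ have modulus one almost everywhere on $I_\omega$.

\emph{Step 4: extension.} By \eqref{eq:valence}, there is a geodesic $g$ all of whose points have finitely many preimages in $V_\omega$. By Lemma \ref{lem:frostman}, there is $w\in g$ such that $S:=\phi_w^{-1}\circ T_\omega$ is the product of a Blaschke product and an outer function. By Step 2, the zeros of $S$ do not accumulate at any point of $I_\omega$. By Step 3, $\log|S|=0$ almost everywhere on $I_\omega$. Both factors therefore extend holomorphically across $I_\omega$, with modulus one there (see \cite[Chapter II]{Gar}). So does $T_\omega=\phi_w\circ S$.

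The reflection $T_\omega(z)=1/\overline{T_\omega(1/\bar z)}$ now extends $T_\omega$ to a holomorphic map $U_\omega\to\hat{\mathbb C}$ which preserves $\hat{\mathbb C}\setminus\overline D$. By \eqref{eq:curve} and continuity, $T_\omega(I_\omega)\subset L_{\sigma\omega}$. The set $T_\omega(I_\omega)=T_\omega(U_\omega)\cap\TT$ is open in $\TT$, so it lies in $I_{\sigma\omega}$. This proves (1).

If $I_\omega=\TT$, then $T_\omega$ is a finite Blaschke product and $V_\omega=D$. So $N_{T_\omega,V_\omega}(g)=\deg T_\omega$ for every $g$. As $\lambda$ has infinite mass, \eqref{eq:valence} forces $\deg T_\omega=1$. This proves (2).
\end{proof}

\begin{proposition}\label{prop:convergence}
There is a measurable $x:\Omega\to\overline D$ such that, almost surely, $F_{n,\omega}\to x_\omega$ locally uniformly in $D$. Either $x_\omega\in D$ almost surely, or $x_\omega\in\TT$ almost surely.
\end{proposition}
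\begin{proof}
We first show that $\gamma_\omega$ converges almost surely. By Proposition \ref{prop:dichotomy} we may assume $|\gamma_\omega(t)|\to1$, and we must show that $I_\omega=\emptyset$. By Proposition \ref{prop:extension}, $\sigma$ maps each of the events $\{I_\omega=\TT\}$ and $\{I_\omega\ne\emptyset\}$ into itself, up to null sets. So each has probability $0$ or $1$. The first has probability $0$, because $\cT$ is non-isometric.

Suppose the second has probability $1$. Then the domain $U_\omega$ in \eqref{eq:double} is the complement of a nondegenerate proper closed arc of $\TT$, so it is simply connected and hyperbolic. Its hyperbolic density depends continuously on the arc, and hence measurably on $\omega$. The extension $T_\omega:U_\omega\to U_{\sigma\omega}$ satisfies $T_\omega^{-1}(D)=D$, so it is not a bijection if $T_\omega\notin\operatorname{Aut}(D)$. Lemma \ref{lem:domain} then shows that, with positive probability, $\gamma_\omega$ converges to every point of $I_\omega$. This is impossible.

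Thus $x_\omega:=\lim_nF_{n,\omega}(0)$ exists almost surely. Its location is given by Proposition \ref{prop:dichotomy}. Now fix $z\in D$, and note that $d_D(F_{n,\omega}(z),F_{n,\omega}(0))\le d_D(z,0)$. If $x_\omega\in\TT$, this implies $F_{n,\omega}(z)\to x_\omega$.

If $x_\omega\in D$, apply the above to the cocycle $(\phi_z^{-1}\circ T_\omega\circ\phi_z)$, which is also integrable and non-isometric. We find that $y_\omega:=\lim_nF_{n,\omega}(z)$ exists, and that $\delta(\omega):=d_D(x_\omega,y_\omega)\le d_D(z,0)$. We conclude as in \cite[Section 2.2]{GO}. By \eqref{eq:cocycle}, $T_\omega(x_\omega)=x_{\sigma\omega}$ and $T_\omega(y_\omega)=y_{\sigma\omega}$. So $\delta\circ\sigma\le\delta$, and $\delta$ is almost surely constant. If the constant were positive, almost every $T_\omega$ would preserve the distance between two distinct points and would be an automorphism. Hence $y_\omega=x_\omega$.

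Let $z$ range over a countable dense set and apply Montel's theorem.
\end{proof}

\subsection{Location of the random fixed point}

We now show that the sign of $\Lambda$ decides where $x$ lies. The first proof follows the conjugation argument of \cite[Section 2.3]{GO}, with the boundary Schwarz inequality of \cite{Oss} as the source of expansion.

\begin{proposition}\label{prop:interior}
If $x_\omega\in D$ almost surely, then $T_\omega(x_\omega)=x_{\sigma\omega}$ almost surely and $\Lambda>0$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{eq:cocycle}. So $\tilde T_\omega:=\phi_{x_{\sigma\omega}}^{-1}\circ T_\omega\circ\phi_{x_\omega}$ fixes $0$, and $q_\omega:=|\tilde T_\omega'(0)|\le1$ is less than $1$ with positive probability. The Schwarz--Pick lemma, applied to $\tilde T_\omega(z)/z$, gives
\begin{equation}\label{eq:schwarz}
|\tilde T_\omega(z)|\le|z|\,\frac{|z|+q_\omega}{1+q_\omega|z|}.
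\end{equation}
Hence $1-|\tilde T_\omega(z)|\ge(1-|z|^2)/(1+q_\omega|z|)$, and $m(\tilde T_\omega)\ge2/(1+q_\omega)$. By \eqref{eq:m},
\[
\log m(T_\omega^{(n)})\ge\sum_{j=0}^{n-1}\log\frac2{1+q_{\sigma^j\omega}}-d_D(0,x_\omega)-d_D(0,x_{\sigma^n\omega}).
\]
By recurrence, the last term is almost surely bounded along a subsequence. Dividing by $n$ and using Birkhoff's theorem, we get $\Lambda\ge\int_\Omega\log\frac2{1+q_\omega}\,d\PP>0$.
\end{proof}

The second proof combines Julia's lemma with a telescoping of the mean displacements, a device used for isometries in \cite{KL}.

\begin{proposition}\label{prop:boundary}
If $x_\omega\in\TT$ almost surely, then almost surely $|T_\omega'(x_\omega)|<\infty$ and $T_\omega(x_\omega)=x_{\sigma\omega}$. Moreover,
\[
\int_\Omega\log|T_\omega'(x_\omega)|\,d\PP=\Lambda=-A\le0.
\]
\end{proposition}
\begin{proof}
Put $z_n=F_{n,\omega}(0)$ and $u_n(\omega)=d_D(0,z_n)-d_D(0,T_\omega(z_n))$. By \eqref{eq:triangle}, $u_n\ge-d_D(0,T_\omega(0))$. By \eqref{eq:cocycle}, $\int u_n\,d\PP=a_n-a_{n+1}$, and the Ces\`aro means of these numbers tend to $-A$. So Fatou's lemma gives $\int\liminf_nu_n\,d\PP\le-A$. In particular $\liminf_nu_n$ is almost surely finite.

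Since $z_n\to x_\omega$ and $T_\omega(z_n)\to x_{\sigma\omega}$, and both limits lie on $\TT$,
\[
\log|T_\omega'(x_\omega)|\le\liminf_{n\to\infty}\log\frac{1-|T_\omega(z_n)|}{1-|z_n|}=\liminf_{n\to\infty}u_n(\omega)<\infty.
\]
Theorem \ref{thm:julia}, applied along a subsequence, gives $T_\omega(x_\omega)=x_{\sigma\omega}$. By the chain rule, $m(T_\omega^{(n)})\le\prod_{j<n}|T_{\sigma^j\omega}'(x_{\sigma^j\omega})|$. Therefore
\[
-A\le\Lambda\le\int_\Omega\log|T_\omega'(x_\omega)|\,d\PP\le-A.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

One more ingredient is needed, namely \eqref{eq:sync}. When $\Lambda=0$, the series $\sum_n(1-|T_\omega^{(n)}(0)|)$ may diverge, and the criterion of \cite{BEFRS} does not apply. We use instead the identity $|\zeta-w|^2P_w(\zeta)=1-|w|^2$. It says that boundary orbits which stray from an interior orbit start afresh from Lebesgue measure, much as in the splitting of Markov chains \cite{Num}.

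\begin{proposition}\label{prop:sync}
If $\cT$ is inner and $x_\omega\in\TT$ almost surely, then \eqref{eq:sync} holds for $(\PP\times\Leb)$-a.e.\ $(\omega,z)$.
\end{proposition}
\begin{proof}
For $K\ge1$ put $e_K(\omega):=\sup_{k\ge K}|F_{k,\omega}(0)-x_\omega|$. By Proposition \ref{prop:convergence}, $\int e_K\,d\PP\to0$ as $K\to\infty$. Fix $K$, and define $t\in(0,1/24]$ by $(1+24t)^K=2$.

Let $w\in D$ and $\xi,\zeta\in\TT$. We have $|\zeta-\xi|^2\le2|\zeta-w|^2+2|w-\xi|^2$, and both $|w-\xi|^2$ and $1-|w|^2$ are at most $2|w-\xi|$. Hence
\begin{equation}\label{eq:split}
(1+t|\zeta-\xi|^2)\,P_w(\zeta)\le(1+\varepsilon)P_w(\zeta)+\varepsilon P_0(\zeta),\qquad\varepsilon=4t|w-\xi|.
\end{equation}

Fix $\omega$. Write $x_n=x_{\sigma^n\omega}$, $w_{n,k}=F_{k,\sigma^n\omega}(0)$ and $\varepsilon_{n,k}=4t|w_{n,k}-x_n|$. Then $w_{n,0}=0$ and $T_{\sigma^n\omega}(w_{n,k})=w_{n+1,k+1}$. Put
\[
G_n(z):=\prod_{j=0}^{n-1}\bigl(1+t|T_\omega^{(j)}(z)-x_j|^2\bigr),\qquad\nu_n:=(T_\omega^{(n)})_*(G_n\Leb).
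\]
Then $\nu_0=H_{w_{0,0}}$, and $\nu_{n+1}$ is the image of $(1+t|\cdot-x_n|^2)\nu_n$ under $T_{\sigma^n\omega}$. If $\nu_n\le\sum_{k=0}^nc_{n,k}H_{w_{n,k}}$ with $c_{n,k}\ge0$, then \eqref{eq:split} and Theorem \ref{thm:lowner} give
\[
\nu_{n+1}\le\sum_{k=0}^nc_{n,k}\bigl((1+\varepsilon_{n,k})H_{w_{n+1,k+1}}+\varepsilon_{n,k}H_{w_{n+1,1}}\bigr).
\]
Starting from $c_{0,0}=1$, we define the coefficients $c_{n+1,k}$ by collecting the terms with the same second index on the right.

Introduce the weights $v_k:=(1+24t)^{(K-k)^+}\in[1,2]$, and put $M_n:=\sum_kc_{n,k}v_k$. Since $v_1\le2v_{k+1}$,
\[
M_{n+1}=\sum_kc_{n,k}\bigl((1+\varepsilon_{n,k})v_{k+1}+\varepsilon_{n,k}v_1\bigr)\le\sum_kc_{n,k}(1+3\varepsilon_{n,k})v_{k+1}.
\]
If $k<K$, the bound $\varepsilon_{n,k}\le8t$ gives $(1+3\varepsilon_{n,k})v_{k+1}\le v_k$. If $k\ge K$, then $v_{k+1}=v_k$ and $\varepsilon_{n,k}\le4t\,e_K(\sigma^n\omega)$. So $M_{n+1}\le(1+12t\,e_K(\sigma^n\omega))M_n$, and
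\[
\int_\TT G_n\,d\Leb=\nu_n(\TT)\le M_n\le2\exp\Bigl(12t\sum_{j=0}^{n-1}e_K(\sigma^j\omega)\Bigr).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $z$ satisfies $G_n(z)\le n^2M_n$ for all large $n$. Take logarithms, and use $\log(1+s)\ge s/2$ on $[0,1]$ together with Birkhoff's theorem. For almost every $(\omega,z)$ we obtain
\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}|T_\omega^{(j)}(z)-x_j|^2\le24\int_\Omega e_K\,d\PP.
\]
Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:convergence} provides $x$. Propositions \ref{prop:interior} and \ref{prop:boundary} show that $T_\omega(x_\omega)=x_{\sigma\omega}$, and that $x_\omega\in D$ if and only if $\Lambda>0$. Together with \eqref{eq:drift}, they give \eqref{eq:exponent} when $\Lambda\le0$. From now on $\cT$ is inner. The family $\mu_\omega=H_{x_\omega}$ is invariant, by Theorem \ref{thm:lowner} if $x_\omega\in D$ and by Proposition \ref{prop:boundary} otherwise.

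\emph{Property (P1).} For $z\in D$, we have $(F_{n,\omega})_*H_z=H_{F_{n,\omega}(z)}\to\mu_\omega$. Thus, for $f\in C(\TT)$,
\[
\int_\TT(f\circ F_{n,\omega})\,h\,d\Leb\longrightarrow\int_\TT f\,d\mu_\omega\int_\TT h\,d\Leb
\]
whenever $h$ is a linear combination of Poisson kernels. Such $h$ are dense in $L^1(\Leb)$, and both sides are bounded by $\|f\|_\infty\|h\|_1$. So the convergence holds for all $h\in L^1(\Leb)$.

\emph{Property (P2) when $\Lambda>0$.} Viewed as a measure on $\Omega\times\TT$, $\mu$ is equivalent to $\PP\times\Leb$ and invariant under $(\omega,z)\mapsto(\sigma\omega,T_\omega(z))$. By Birkhoff's theorem it suffices to show that it is ergodic. We use harmonic extensions, as is classical for inner functions \cite{Aar,Pom}. Conjugating by $\phi_{x_\omega}$, we replace $T_\omega$ by $\tilde T_\omega$ and $\mu$ by $\PP\times\Leb$. For $|z|=r<1$, \eqref{eq:schwarz} gives almost surely
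\[
|\tilde T_\omega^{(n)}(z)|\le r\prod_{j=0}^{n-1}\frac{r+q_{\sigma^j\omega}}{1+rq_{\sigma^j\omega}}\longrightarrow0.
\]
Let $\psi$ be a bounded invariant function, and let $\hat\psi_\omega$ be the harmonic extension of $\psi(\omega,\cdot)$. By Theorem \ref{thm:lowner}, $\hat\psi_\omega=\hat\psi_{\sigma^n\omega}\circ\tilde T_\omega^{(n)}$. Uniformly bounded harmonic functions are equicontinuous at $0$, so $\hat\psi_\omega(z)=\hat\psi_\omega(0)$ for all $z\in D$. Thus $\psi$ depends only on $\omega$, and it is constant because $\sigma$ is ergodic.

\emph{Property (P2) when $\Lambda\le0$.} For $s>0$, let $\Delta_s(\omega)$ be the supremum of $|\varphi(\omega,\xi)-\varphi(\omega,x_\omega)|$ over $\xi\in\TT$ with $|\xi-x_\omega|<s$. For all $\xi\in\TT$,
\[
|\varphi(\omega,\xi)-\varphi(\omega,x_\omega)|\le\Delta_s(\omega)+2\|\varphi\|_\infty s^{-2}|\xi-x_\omega|^2.
\]
Average this along an orbit, and use Proposition \ref{prop:sync} and Birkhoff's theorem. The limit points of the averages in (P2) lie within $\int\Delta_s\,d\PP$ of $\int\varphi(\omega,x_\omega)\,d\PP$. By bounded convergence, $\int\Delta_s\,d\PP\to0$ as $s\to0$.

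\emph{Absolutely continuous measures.} If $\nu$ is an absolutely continuous random invariant measure, then integrating (P2) against $\nu$ gives $\nu=\mu$. So $\mu$ is the only such measure when $\Lambda>0$, and there is none when $\Lambda\le0$.

\emph{The remaining claims.} Every inner function $S$ satisfies
\begin{equation}\label{eq:variance}
\int_\TT|S-S(0)|^2\,d\Leb=1-|S(0)|^2.
\end{equation}
If $\Lambda=0$, this gives $F_{n,\omega}\to x_\omega$ in $L^2(\Leb)$, and \eqref{eq:sync} is Proposition \ref{prop:sync}. If $\Lambda<0$, we argue as in \cite{BEFRS,GO}. By \eqref{eq:drift}, the right side of \eqref{eq:variance} is summable in $n$ for $S=F_{n,\omega}$ and for $S=T_\omega^{(n)}$. So $F_{n,\omega}(z)-F_{n,\omega}(0)\to0$ and $T_\omega^{(n)}(z)-T_\omega^{(n)}(0)\to0$ for almost every $z\in\TT$. Finally, \eqref{eq:julia} at $z=0$ gives $|T_\omega^{(n)}(0)-x_{\sigma^n\omega}|^2\le|(T_\omega^{(n)})'(x_\omega)|$. This tends to $0$ by \eqref{eq:exponent} and Birkhoff's theorem.
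\end{proof}

\subsection{Consequences and refinements}

\subsubsection{Recognizing the attractor}

A \emph{boundary random fixed point} is a measurable $y:\Omega\to\TT$ such that $\chi(y):=\int_\Omega\log|T_\omega'(y_\omega)|\,d\PP<\infty$ and $T_\omega(y_\omega)=y_{\sigma\omega}$ almost surely. The integral is well defined by \eqref{eq:m}.

\begin{lemma}\label{lem:quantitative}
Let $y$ be a boundary random fixed point. There is a measurable $c:\Omega\to[0,\infty)$, positive wherever $T_\omega\notin\operatorname{Aut}(D)$, such that for all $N$
\[
\sum_{n=0}^{N-1}\int_\Omega c(\omega)\,|F_{n,\omega}(0)-y_\omega|^2\,d\PP\le N\chi(y)+a_N.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:julia}, the harmonic function
\[
h_\omega(z):=|T_\omega'(y_\omega)|\,P_{T_\omega(z)}(y_{\sigma\omega})-P_z(y_\omega)
\]
is nonnegative, and $h_\omega(0)>0$ unless $T_\omega$ is an automorphism. By Harnack's inequality,
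\[
h_\omega(z)\ge\tfrac14h_\omega(0)(1-|z|^2)=\tfrac14h_\omega(0)\,|z-y_\omega|^2P_z(y_\omega).
\]
Put $c(\omega):=\frac14\log(1+h_\omega(0))$. Since $\frac14|z-y_\omega|^2\le1$, concavity of the logarithm gives
\[
c(\omega)|z-y_\omega|^2\le\log|T_\omega'(y_\omega)|+\log P_{T_\omega(z)}(y_{\sigma\omega})-\log P_z(y_\omega).
\]
Substitute $z=F_{n,\omega}(0)$ and integrate. The right side becomes $\chi(y)+b_{n+1}-b_n$, where $b_n:=\int\log P_{F_{n,\omega}(0)}(y_\omega)\,d\PP$. Since $b_0=0$ and $|b_n|\le a_n$, summing over $n$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:unique}
If $y$ is a boundary random fixed point with $\chi(y)\le0$, then $y=x$ almost surely.
\end{proposition}
\begin{proof}
By the chain rule $\Lambda\le\chi(y)\le0$, so $x_\omega\in\TT$. The event $\{x_\omega=y_\omega\}$ is mapped into itself by $\sigma$. If the claim fails, then $x_\omega\ne y_\omega$ almost surely, and \eqref{eq:drift} gives $\frac1n\log P_{F_{n,\omega}(0)}(y_\omega)\to-A$. On the other hand, iterating \eqref{eq:julia} gives
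\[
\log P_{F_{n,\omega}(0)}(y_\omega)\ge-\sum_{j=1}^n\log|T'_{\sigma^{-j}\omega}(y_{\sigma^{-j}\omega})|.
\]
Hence $0\le A\le\chi(y)\le0$. Dividing the inequality of Lemma \ref{lem:quantitative} by $N$ and using Fatou's lemma, we get $\int c\,|x-y|^2\,d\PP=0$. This is a contradiction.
\end{proof}

In particular, if all the maps fix $1$ and $\int_\Omega\log|T_\omega'(1)|\,d\PP\le0$, then $F_{n,\omega}\to1$ almost surely. For a family of two quadratic maps, this is proved in \cite[Section 3]{GO}.

\subsubsection{Averages along pullback orbits}

We next consider the notion of physical measure used in \cite{GO}.

\begin{proposition}\label{prop:averages}
Let $\cT$ be inner, and put $\mathcal E_{n,\omega}(z):=\frac1n\sum_{k=0}^{n-1}\delta_{F_{k,\omega}(z)}$ for $z\in\TT$. For $\PP$-a.e.\ $\omega$ the following hold.
\begin{enumerate}
\item If $\mathcal E_{n,\omega}(z)$ converges to the same measure for all $z$ in a set of positive Lebesgue measure, then that measure is $\mu_\omega$.
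\item If $\Lambda<0$, or if $\Lambda=0$ and $\sum_j(2^{-j}a_{2^j})^{1/2}<\infty$, then $\mathcal E_{n,\omega}(z)\to\delta_{x_\omega}$ for $\Leb$-a.e.\ $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), integrate over the set in question, and apply (P1) to the normalized restriction of $\Leb$ to it. For $\Lambda<0$, (2) follows from Theorem \ref{thm:main}(3).

Let $\Lambda=0$, and put $\eta_n(\omega):=1-|F_{n,\omega}(0)|\le|F_{n,\omega}(0)-x_\omega|$. By Lemma \ref{lem:quantitative} with $y=x$, and the Cauchy--Schwarz inequality,
\[
\sum_{2^{j-1}\le n<2^j}\frac1n\int_\Omega\sqrt c\;\eta_n\,d\PP\le(2^{1-j}a_{2^j})^{1/2}.
\]
So $\sum_n\eta_n/n<\infty$ with positive probability. By \eqref{eq:triangle}, $\eta_n(\omega)\le2e^{d_D(0,T_\omega(0))}\eta_{n+1}(\sigma\omega)$. This event is therefore mapped into itself by $\sigma^{-1}$, and it has probability one. By \eqref{eq:variance}, $\sum_n\frac1n|F_{n,\omega}(z)-F_{n,\omega}(0)|^2<\infty$ for almost every $z$. By Kronecker's lemma, the Ces\`aro means of $|F_{n,\omega}(z)-F_{n,\omega}(0)|^2$ tend to $0$. Since $F_{n,\omega}(0)\to x_\omega$, (2) follows.
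\end{proof}

\subsubsection{Sharpness}\label{sec:sharp}

The iterates of a nontrivial rotation show that isometric cocycles must be excluded from Theorem \ref{thm:main}. The next two remarks deal with its other restrictions.

\begin{remark}
Integrability cannot be dropped, even for Blaschke products of degree two. Let $(r_n)_{n\in\mathbb Z}$ be iid in $[0,1)$ with $\int\log(1-r_0)\,d\PP=-\infty$. Let $\sigma$ be the shift, and put $T_\omega(z)=\phi_{r_1}^{-1}(\phi_{r_0}(z)^2)$. Then $F_{n,\omega}(0)=\phi_{r_0}^{-1}(r_{-n}^{2^n})$. By the second Borel--Cantelli lemma, $1-r_{-n}\le4^{-n}$ infinitely often, while along another subsequence $r_{-n}$ stays away from $1$. So $F_{n,\omega}(0)$ accumulates almost surely at both $1$ and $-r_0$.
\end{remark}

\begin{remark}
The pointwise conclusions of case (3) can fail in case (2). The map $T(z)=(3z^2+1)/(z^2+3)$ satisfies $T(1)=T'(1)=1$. So the constant cocycle has $x=1$ and $\Lambda=0$, by Proposition \ref{prop:unique}. In the coordinate $u=i\frac{1+z}{1-z}$ it is Boole's map $u\mapsto u-1/u$, with $x$ at infinity. This map decreases $|u|$ for real $|u|>1$. Hence only the countably many iterated preimages of $1$ in $\TT$ converge to $1$.
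\end{remark}

\section{A transition without a common fixed point}\label{sec:example}

Let $B$ be a finite Blaschke product of degree at least two. Let $\Omega=\TT^{\mathbb Z}$, with $\PP=\Leb^{\mathbb Z}$ and $\sigma$ the shift, and put
\[
T_\omega(z)=\omega_0B(z),\qquad\beta:=\int_\TT\log|B'|\,d\Leb.
\]
On the circle, this is the map $B$ with uniform additive noise. Compare \cite{GHL} for the two-point motion of circle maps with additive noise.

\begin{theorem}\label{thm:example}
If $\beta>0$, this cocycle is in case (1) of Theorem \ref{thm:main}. If $\beta\le0$, then $\Lambda=\beta$, the point $x_\omega$ is uniformly distributed on $\TT$, and $\mathcal E_{n,\omega}(z)\to\delta_{x_\omega}$ for $(\PP\times\Leb)$-a.e.\ $(\omega,z)$.
\end{theorem}
\begin{proof}
For $j\ge1$, the point $T_\omega^{(j)}(1)$ is uniformly distributed on $\TT$. So $\int\log|(T_\omega^{(n)})'(1)|\,d\PP=\log|B'(1)|+(n-1)\beta$, and $\Lambda\le\beta$. The law of $F_{n,\omega}(0)$ is rotation invariant, and hence so is the law of $x_\omega$. If $\Lambda\le0$, then $x_\omega$ is uniform on $\TT$, and \eqref{eq:exponent} gives $\Lambda=\int\log|B'(x_\omega)|\,d\PP=\beta$. Thus $\Lambda>0$ when $\beta>0$, and $\Lambda=\beta$ when $\beta\le0$.

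By Proposition \ref{prop:averages}, it remains to prove that $a_n=O(\sqrt n)$ when $\beta=0$. If $\alpha_1,\dots,\alpha_d$ are the zeros of $B$, then
\[
\psi(z):=\log\frac{1-|B(z)|^2}{1-|z|^2}=\log\sum_{j=1}^d\frac{1-|\alpha_j|^2}{|1-\bar\alpha_jz|^2}\prod_{i<j}|\phi_{\alpha_i}^{-1}(z)|^2
\]
is smooth on $\overline D$ and equals $\log|B'|$ on $\TT$. As $\beta=0$, the mean $\bar\psi(r)$ of $\psi$ over $\{|z|=r\}$ is $O(1-r)$.

Put $w_n=T_\omega^{(n)}(0)$ and $s_n=-\log(1-|w_n|^2)$, so that $s_{n+1}=s_n-\psi(w_n)$. The law of $w_n$ is rotation invariant, so
\[
\int_\Omega s_{n+1}^2\,d\PP-\int_\Omega s_n^2\,d\PP=\int_\Omega\bigl(\psi(w_n)^2-2s_n\bar\psi(|w_n|)\bigr)\,d\PP.
\]
The integrand on the right is bounded independently of $n$. Hence $\int s_n^2\,d\PP=O(n)$. Since $d_D(0,w_n)\le s_n+2\log2$, we get $a_n=O(\sqrt n)$.
\end{proof}

For $B(z)=\bigl(\frac{z+a}{1+az}\bigr)^2$ with $0\le a<1$, we have $|B'(\xi)|=2(1-a^2)/|1+a\xi|^2$ on $\TT$, so $\beta=\log(2(1-a^2))$. Cases (1), (2) and (3) of Theorem \ref{thm:main} occur for $a<1/\sqrt2$, $a=1/\sqrt2$ and $a>1/\sqrt2$, respectively. At $a=1/\sqrt2$ the cocycle is admissible and has zero drift. Its pullback orbits in $D$ converge, and $\delta_{x_\omega}$ is its unique physical measure, both in our sense and in that of \cite{GO}.

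\appendix

\section{Estimates for holomorphic self-maps}\label{app:estimates}

In the Klein model, $\lambda$ has a smooth positive density with respect to the usual measure on Euclidean lines meeting $D$. So the supporting geodesics of a compact convex set form a $\lambda$-null set.

\begin{proof}[Proof of Lemma \ref{lem:hull}]
Let $C$ be the convex hull of $E$. A geodesic which misses the connected set $E$ leaves $E$, and hence $C$, in an open half-plane. So $W(C)=W(E)$.

If $V=\emptyset$, then $E$ is a geodesic segment or a point, and $N_{T,V}=0$. By \eqref{eq:crofton} and the Schwarz--Pick lemma, $W(T(E))\le\operatorname{length}(T|_E)\le\operatorname{length}(E)=W(E)$.

Suppose $V\ne\emptyset$, so that $C=\overline V$. Almost every geodesic which meets $C$ meets $\partial C$ exactly twice, so $\partial C$ has length $2W(E)$. Let $c$ be the image under $T$ of the positively oriented Jordan curve $\partial C$. Its length is at most $2W(E)$. Let $n(g)$ be the number of parameters at which $c$ meets $g$. By \eqref{eq:crofton}, $n(g)<\infty$ for almost every $g$.

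Take such a $g$, and suppose that $w\in g$ has $k$ distinct preimages in $V$. Since $T$ is open, all nearby points have at least $k$ preimages in $V$. So we may move $w$ along $g$ and assume that it does not lie on $c$. By the argument principle, $c$ winds at least $k$ times around $w$. It therefore meets each of the two rays of $g\setminus\{w\}$ at least $k$ times. This shows that $n(g)\ge2N_{T,V}(g)$. Openness of $T$ also shows that $N_{T,V}$ is lower semicontinuous, and hence measurable. By \eqref{eq:crofton},
\[
\int N_{T,V}\,d\lambda\le\tfrac12\operatorname{length}(c)\le W(E).
\]

Finally, $T(E)\subset\overline{T(V)}$, and $T(V)$ is connected. A geodesic which meets $T(E)$ but not $T(V)$ therefore supports the convex hull of $T(C)$. So $N_{T,V}(g)\ge1$ for almost every $g$ meeting $T(E)$, and
\[
W(T(E))+\int(N_{T,V}-1)^+\,d\lambda\le\int N_{T,V}\,d\lambda.\qedhere
\]
\end{proof}

The next lemma is a special case of Rudin's extension \cite{Rud} of Frostman's theorem. We recall the short argument.

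\begin{lemma}\label{lem:frostman}
Let $T:D\to D$ be holomorphic and nonconstant, and let $g$ be a geodesic. There is $w\in g$ such that $\phi_w^{-1}\circ T$ has no singular inner factor.
\end{lemma}
\begin{proof}
The function $1-\bar wT$ is bounded above and away from zero, so it is outer. It thus suffices to consider $T-w$. For $0<r\le1$, put $Q_r(w):=\int_\TT\log|T(r\xi)-w|\,d\Leb(\xi)$. This is nondecreasing in $r$, and $Q_1(w)-\lim_{r\uparrow1}Q_r(w)\ge0$ is the total mass of the singular measure of $T-w$.

Let $J$ be a nondegenerate compact subarc of $g$. The potential $u(\zeta):=\int_J\log|\zeta-w|\,|dw|$ is continuous on $\mathbb C$. By Fubini's theorem and bounded convergence, as $r\uparrow1$,
\[
\int_JQ_r\,|dw|=\int_\TT u(T(r\xi))\,d\Leb\longrightarrow\int_\TT u(T(\xi))\,d\Leb=\int_JQ_1\,|dw|.
\]
By monotone convergence, the singular mass vanishes for almost every $w\in J$.
\end{proof}

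\section{Integrability of admissible cocycles}\label{app:admissible}

Two of the four conditions which define an admissible Blaschke product cocycle in \cite{GO} are $\PP(\deg T_\omega\ge2)>0$ and $\int_\Omega\log(\deg T_\omega/m(T_\omega))\,d\PP<\infty$. The first says that the cocycle is non-isometric. The second implies that it is integrable, by the following lemma.

\begin{lemma}
Every finite Blaschke product $T$ satisfies
\[
d_D(0,T(0))\le\log\frac{\deg T}{m(T)}.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:lowner} and a change of variables, for all $\zeta\in\TT$,
\[
P_{T(0)}(\zeta)=\sum_{T(\xi)=\zeta}\frac1{|T'(\xi)|}\le\frac{\deg T}{m(T)}.
\]
The maximum of the left side is $\frac{1+|T(0)|}{1-|T(0)|}=e^{d_D(0,T(0))}$.
\end{proof}

\end{document}
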